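# All Gibbs states of the helical chain, and a sharp threshold at exponent 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucas constructed extremal Gibbs states $\mu^c$, $c\in\mathbb R^2$, for the integer spin chain $H=\sum_n\|x_n-Ax_{n+1}\|_1$, and conjectured that there are no others. We prove this at every temperature, with no growth assumption on the states. The classification holds in every spin dimension, for every hyperbolic unimodular matrix, and for every Lipschitz potential of superlogarithmic growth. For the two-component potential $\|\cdot\|_p^p$, the same classification holds if and only if $p\le 4/3$. For $4/3<p\le2$ the extremal states are instead parametrized by $\mathbb R^4$. Finally, hyperbolicity is not needed for symmetry breaking: the 1-norm chain has Gibbs states at some temperature if and only if no eigenvalue of $A$ is a root of unity.

## 1. Introduction

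### The model

Let $\Omega=(\mathbb Z^d)^{\mathbb Z}$ and $A\in GL(d,\mathbb Z)$. Let $V:\mathbb Z^d\to\mathbb R$ satisfy $\sum_w e^{-V(w)}<\infty$. Put
$$\eta_n=(Dx)_n=x_n-Ax_{n+1},\qquad H(x)=\sum_{n\in\mathbb Z}V(\eta_n).$$
The inverse temperature is included in $V$. A *Gibbs state* is a probability measure on $\Omega$ whose conditional law in each finite interval, given the other spins, is proportional to $e^{-H}$, with the sum restricted to bonds meeting the interval. Convergence of states means convergence of all finite-dimensional marginals in total variation.

The model is invariant under the maps
$$(U_ax)_n=x_n+A^{-n}a\quad(a\in\mathbb Z^d),\qquad (Tx)_n=x_{n+1}.$$
No probability measure is invariant under $U_a$ with $a\ne0$, because the law of $x_0$ would be periodic.

We write $|\cdot|$ for the 1-norm and $\lfloor\cdot\rfloor$ for the coordinatewise integer part. The matrix $A$ is *hyperbolic* if it has no eigenvalue of modulus one. Let $P_s$ and $P_u$ be its spectral projections for the eigenvalues inside and outside the unit circle. Fix $\rho\in(0,1)$ with
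$$\|A^kP_s\|+\|A^{-k}P_u\|\le C\rho^k\qquad(k\ge0).$$
If $d=2$ and $A$ is hyperbolic, its eigenvalues are real, with moduli $\lambda>1$ and $1/\lambda$. In that case we take $\rho=1/\lambda$.

### Previous results

Lucas [L] introduced this model, building on the helical codes of Guo et al. [G+]. He took $d=2$, $V=\beta|\cdot|$, and $A\in SL(2,\mathbb Z)$ symmetric, positive definite and hyperbolic. For all $\beta>0$ and $c\in\mathbb R^2$, he proved that boundary values within bounded distance of $A^{-n}c$ produce a Gibbs state $\mu^c$. This state is extremal, equivariant, continuous in $c$, and exponentially localized around $A^{-n}c$ [L, §3.4]. The conjecture that these are all the extremal states is left open in [L, §2.2]. Real spins are discussed non-rigorously in [L, §7]. I know of no later progress on these questions.

The general theory of countable-state chains describes extremal states through entrance laws [S, Z] and shows that at most one state is translation invariant [Ke]. It does not determine the entrance laws of a given model. For real Gaussian spins, the extremal states are translates of one measure by solutions of a linear equation [BPP; Ge, Ch. 13]. That argument is unavailable for integer spins or non-quadratic potentials.

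### New results

**Theorem 1 (complete classification).** *Let $A\in GL(d,\mathbb Z)$ be hyperbolic. Let $V$ be Lipschitz, with $V(w)/\log|w|\to\infty$ as $|w|\to\infty$.*

**(a)** *For each $c\in\mathbb R^d$ there is exactly one Gibbs state $\mu^c$ with $\sup_n\mathbb E|x_n-A^{-n}c|<\infty$. This supremum is bounded uniformly in $c$.*

**(b)** *The map $c\mapsto\mu^c$ is a homeomorphism from $\mathbb R^d$ onto the set of all extremal Gibbs states. Every Gibbs state equals $\int\mu^c\,\nu(dc)$ for a unique probability measure $\nu$.*

**(c)** *We have $(U_a)_*\mu^c=\mu^{c+a}$ and $T_*\mu^c=\mu^{A^{-1}c}$.*

**(d)** *Let $\mu_N$ be the Gibbs distribution on $(-N,N)$ with boundary values $x_{\pm N}=b_N^\pm$, and put $\delta_N=\max_\pm|b_N^\pm-A^{\mp N}c|$. If $\delta_N$ is bounded, then $\mu_N\to\mu^c$. If $V(w)\ge\alpha|w|-C$ for some $\alpha>0$, then $\delta_N=o(\rho^{-N})$ suffices, and $x_n-A^{-n}c$ has uniformly exponential tails under $\mu^c$.*

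Part (b) proves Lucas's conjecture. The hypotheses include $\beta\|w\|^p$ for every norm, every $0<p\le1$ and every $\beta>0$. In Lucas's model, part (d) enlarges the permitted boundary error from $O(1)$ to $o(\lambda^N)$. This cannot be improved to $O(\lambda^N)$, since errors of that size can change $c$.

Next let $d=2$ and $V(w)=\beta(|w^1|^p+|w^2|^p)$. For $p>1$ and $\theta\in\mathbb R^2$ define
$$\theta_n=(A^{\mathsf T})^n\theta,\qquad m_n=(\nabla V)^{-1}(\theta_n),\qquad \kappa=\frac{2-p}{2(p-1)}.\tag{1.1}$$
Let $\xi^{\theta,c}$ be the real sequence with $D\xi=m$ and $\xi_0=c$. These sequences are the solutions of the Euler–Lagrange equations of $H$, and $\xi^{0,c}_n=A^{-n}c$.

**Theorem 2 (sharp threshold).** *Let $A\in GL(2,\mathbb Z)$ be hyperbolic and $\beta>0$.*

**(a)** *If $0<p\le4/3$, the extremal Gibbs states are in bijection with $c\in\mathbb R^2$. The state labelled $c$ is the only Gibbs state with $\sup_n\mathbb E|x_n-A^{-n}c|<\infty$.*

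**(b)** *If $4/3<p\le2$, the extremal Gibbs states are in bijection with $(\theta,c)\in\mathbb R^4$. The state labelled $(\theta,c)$ is the only Gibbs state with*
$$\sup_n\,(1+|\theta_n|)^{-\kappa}\,\mathbb E|x_n-\xi_n^{\theta,c}|<\infty .$$

**(c)** *If $p>2$, then for every $\theta$ there is an extremal state in which $\eta_n-m_n=O(n^2)$ almost surely as $|n|\to\infty$.*

In (b) and (c) with $\theta\ne0$, the bond variables $\eta_n$ grow exponentially in at least one direction. So the classification in (a) holds exactly when $p\le4/3$.

**Theorem 3 (beyond hyperbolicity).** *Let $A\in GL(d,\mathbb Z)$ and $V=\beta|\cdot|$. If some eigenvalue of $A$ is a root of unity, there is no Gibbs state for any $\beta>0$. Otherwise Gibbs states exist for all sufficiently large $\beta$, and $\mathbb Z^d$ acts freely on them.*

For example, the companion matrix of the Salem polynomial $t^4-t^3-t^2-t+1$ has two eigenvalues on the unit circle, yet its chain breaks the symmetry at low temperature. Section 6 classifies the Gibbs states for real spins, where this cannot happen.

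The key to Theorem 1 is that a bond defect $w$ can be replaced by $O(\log|w|)$ bounded defects. This gives a bound on $\eta_n$ that holds in every Gibbs state.

## 2. Tools

Constants $C$ may change from line to line.

### 2.1 Standard facts

For finitely supported $h\in\Omega$ put
$$\Delta_h(x)=\sum_n\big[V(\eta_n+(Dh)_n)-V(\eta_n)\big].$$
Comparing the conditional probabilities of two configurations in an interval shows that a probability measure $\mu$ is Gibbs if and only if
$$\mu(F+h)=\int_F e^{-\Delta_h}\,d\mu\quad\text{for all events $F$ and all such $h$.}\tag{2.1}$$
In particular,
$$\mathbb E\,e^{-\Delta_h}=1.\tag{2.2}$$
Both identities hold in finite volume if $h$ is supported on the free sites.

It suffices to check (2.1) on events that fix all spins in a long interval, so (2.1) passes to limits. Consequently, a sequence of Gibbs states with tight one-site marginals has a subsequence converging to a Gibbs state. The same is true of finite-volume distributions on intervals increasing to $\mathbb Z$.

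We use three facts from [Ge, Ch. 7]. A Gibbs state is extremal if and only if it is trivial on tail events. Distinct extremal states are mutually singular. Every Gibbs state is a mixture of extremal ones.

### 2.2 A uniqueness criterion

The next lemma is a version of the bounded-boundary-energy argument of Bricmont, Lebowitz and Pfister [BLP]. Put
$$J_n(x,x')=V(x_n-Ax'_{n+1})+V(x'_n-Ax_{n+1})-V(x_n-Ax_{n+1})-V(x'_n-Ax'_{n+1}).$$

**Lemma 4.** *Let $\mu,\mu'$ be extremal Gibbs states and $\mathbb P=\mu\otimes\mu'$. If there is $K$ with $\mathbb P(J_n>K)\le1/8$ for all $n$, then $\mu=\mu'$.*

*Proof.* Otherwise the states are singular. For $0<\varepsilon<1/8$, choose an event $F$, depending on the spins in some $[-N,N]$, with $\mu(F)\ge1-\varepsilon$ and $\mu'(F)\le\varepsilon$. The event
$$E=\{x\in F,\ J_{-N-1}\le K,\ J_N\le K\}$$
has probability at least $1/2$.

Let $\Sigma$ exchange $x$ and $x'$ on $[-N,N]$. This bijection changes their total energy by $J_{-N-1}+J_N$. Conditioning on the spins outside $[-N,N]$ therefore gives $\mathbb P(\Sigma E)\ge e^{-2K}/2$. But $\Sigma E\subset\{x'\in F\}$, which has probability at most $\varepsilon$. This is impossible for small $\varepsilon$. ∎

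### 2.3 The states near a given profile

Let $A$ be hyperbolic. Let $\mathcal L$ be the space of sequences $y\in(\mathbb R^d)^{\mathbb Z}$ with $\sum_n\rho^{|n|}|y_n|<\infty$. We use the usual Green function of hyperbolic dynamics (compare the homoclinic points of [LS]):
$$G_k=\begin{cases}A^kP_s,&k\ge0,\\-A^kP_u,&k<0,\end{cases}\qquad (Gy)_n=\sum_kG_ky_{n+k}.$$
We have $\|G_k\|\le C\rho^{|k|}$. Also $G_k$ commutes with $A$, and $G_k-AG_{k-1}=\mathbf 1_{k=0}I$. Hence
$$DGy=GDy=y\qquad(y\in\mathcal L).\tag{2.3}$$

Fix a real sequence $m$. Let $\xi^c$ be the solution of $D\xi=m$ with $\xi_0=c$. Define
$$X=\{x\in\Omega:\eta-m\in\mathcal L\},\qquad q(x)=x_0-(G(\eta-m))_0,\qquad X_c=\{x\in X:q(x)=c\}.$$
By (2.3),
$$x=\xi^{q(x)}+G(\eta-m)\ \text{ on }X,\qquad\text{and}\qquad x-\xi^c\in\mathcal L\ \Longrightarrow\ x\in X_c.\tag{2.4}$$
Also $q(x+h)=q(x)$ for finitely supported $h$. Thus $X$ is a tail event and $q$ is tail measurable.

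**Proposition 5.** *Let $\sigma_n\ge1$ satisfy $\sum_k\rho^{|k|}\sigma_{n+k}\le C\sigma_n$, and let $\theta_n=(A^{\mathsf T})^n\theta$ for some $\theta\in\mathbb R^d$. Assume the following.*

- **(H1)** *The probability measures $\pi_n(w)\propto e^{\theta_n\cdot w-V(w)}$ on $\mathbb Z^d$ exist, and $\sum_w|w-m_n|\pi_n(w)\le C\sigma_n$.*
- **(H2)** *Every Gibbs state carried by $X$ satisfies $\mathbb E|\eta_n-m_n|\le C\sigma_n$, with $C$ independent of the state and of $n$.*
- **(H3)** *For each $c$ and $K$, the function $J_n(x,x')$ is bounded above, uniformly in $n$, on the set where $|x_j-\xi_j^c|\le K\sigma_j$ and $|x'_j-\xi^c_j|\le K\sigma_j$ for $j=n,n+1$.*

*Then each $X_c$ carries exactly one Gibbs state $\mu^c$, and these are exactly the extremal states carried by $X$. Moreover, $\mu^c$ is the only Gibbs state with $\sup_n\sigma_n^{-1}\mathbb E|x_n-\xi_n^c|<\infty$, and this supremum is bounded uniformly in $c$.*

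*Proof. Uniqueness.* By (2.4) and (H2), a Gibbs state carried by $X_c$ satisfies
$$\mathbb E|x_n-\xi_n^c|\le C\sigma_n.\tag{2.5}$$
Conversely, (2.5) with any constant implies $x-\xi^c\in\mathcal L$ almost surely, so the state is carried by $X_c$.

By (2.5), Markov's inequality, (H3) and Lemma 4, the set $X_c$ carries at most one extremal state. By extremal decomposition it carries at most one Gibbs state, and that state is extremal. Every extremal state carried by $X$ is carried by some $X_c$, because $q$ is tail measurable.

*Existence.* The map $x\mapsto(x_0,\eta)$ is a bijection from $\Omega$ to $\mathbb Z^d\times\Omega$. In these coordinates let $M$ be the product of counting measure and $\bigotimes_n\pi_n$. For finitely supported $h$,
$$\sum_n\theta_n\cdot(Dh)_n=\sum_n(\theta_n-A^{\mathsf T}\theta_{n-1})\cdot h_n=0.$$
So the infinite measure $M$ satisfies (2.1). By (H1), it is carried by $X$.

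Consider the tail events $E_j=\{x\in X:|q(x)-c|<1/j\}$, $j\ge1$. For each $\eta$, at most $3^d$ values of $x_0$ give a point of $E_j$. Hence $M(E_j)<\infty$.

To see that $M(E_j)>0$, let $\hat x=\lfloor\xi^c\rfloor$, which lies in $X_c$ by (2.4). The event that $x=\hat x$ on $[-N,N]$ has finite positive measure. It fixes $x_0$ and $\eta_{-N},\dots,\eta_{N-1}$ and does not affect the other $\eta_k$. Since $D\hat x-m$ is bounded, (H1) shows that the conditional mean of $|q(x)-q(\hat x)|$ on this event is at most $C\sum_{|k|\ge N}\rho^{|k|}\sigma_k$. This is less than $1/j$ for large $N$.

Restriction to a tail event preserves (2.1). So $\nu_j=M(\,\cdot\mid E_j)$ is a Gibbs state carried by $X$. Note that its construction did not use (H2) or (H3). By (H2) and (2.4),
$$\mathbb E_{\nu_j}|x_n-\xi_n^c|\le C\sigma_n+\|A^{-n}\|/j .$$
A subsequence therefore converges to a Gibbs state, which satisfies (2.5) by Fatou's lemma. ∎

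## 3. Proof of Theorem 1

**Lemma 6 (spreading a defect).** *Let $A$ be hyperbolic and $V$ Lipschitz. There is $C=C(A,V)$ such that every Gibbs state satisfies*
$$\mu(\eta_n=w)\le\exp\big(-V(w)+Cr+C\rho^r|w|\big)\tag{3.1}$$
*for all $n\in\mathbb Z$, $w\in\mathbb Z^d$ and integers $r\ge1$. The same bound holds in finite volume, with arbitrary boundary values, if the sites $n-r,\dots,n+r$ are free.*

*Proof.* We may take $n=0$. Put $y_j=G_{-j}w$. Then $(Dy)_j=w\mathbf 1_{j=0}$ and $|y_j|\le C\rho^{|j|}|w|$. Round and truncate this sequence:
$$h_j=\lfloor y_j\rfloor\,\mathbf 1_{|j|\le r}.$$
Then $\sum_j|h_j-y_j|\le C(r+\rho^r|w|)$. Therefore
$$(Dh)_j=w\mathbf 1_{j=0}+u_j,\qquad\sum_j|u_j|\le C(r+\rho^r|w|).$$
Let $L$ be the Lipschitz constant of $V$. On the event $\{\eta_0=w\}$, whatever the other bond variables are,
$$\Delta_{-h}=V(-u_0)-V(w)+\sum_{j\ne0}\big[V(\eta_j-u_j)-V(\eta_j)\big]\le V(0)-V(w)+L\sum_j|u_j|.$$
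Now apply (2.2) to $-h$. ∎

**Parts (a)–(c).** Take $r=\lceil\log(2+|w|)/\log(1/\rho)\rceil$ in (3.1). This gives
$$\mu(\eta_n=w)\le(2+|w|)^Ce^{-V(w)}.$$
Since $V$ is superlogarithmic, we get $\mathbb E|\eta_n|\le C$ for all $n$ and all Gibbs states.

Apply Proposition 5 with $m=0$, $\theta=0$ and $\sigma_n=1$, so that $\xi_n^c=A^{-n}c$. The bound just proved gives (H2). It also shows that *every* Gibbs state is carried by $X$. Condition (H1) follows from the growth of $V$, and (H3) follows from $|J_n|\le2L|x_n-x_n'|$. This proves (a), and shows that $c\mapsto\mu^c$ is a bijection onto the set of all extremal states.

If $c_j\to c$, the uniform bound in (a) shows that the states $\mu^{c_j}$ are tight and that every limit point is $\mu^c$. So the map is continuous. Conversely, suppose $\mu^{c_j}\to\mu^c$. The laws of $x_0$ are then tight, so the $c_j$ are bounded by (a). Continuity and injectivity force $c_j\to c$.

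Extremal decomposition now gives the integral representation. The measure $\nu$ is unique because it is the law of $q$. This proves (b). Part (c) follows from the characterization in (a).

**Part (d).** Suppose first that $\delta_N$ is bounded. By (a), there is $K$ such that, for every $N$, both inequalities $|x_{\pm N}-b_N^\pm|\le K$ hold with $\mu^c$-probability at least $1/2$. Changing the boundary values by at most $K$ changes the energy by a bounded amount. Hence $\mu_N(F)\le C\mu^c(F)$ for all events $F$ depending on $(-N,N)$. The sequence $\mu_N$ is therefore tight, and each limit point is a Gibbs state bounded by $C\mu^c$. By (a), it equals $\mu^c$.

Now assume $V(w)\ge\alpha|w|-C$. Fix $r$ so large that (3.1) is at most $Ce^{-\alpha|w|/2}$. Under $\mu^c$ we have $|x_n-A^{-n}c|\le C\sum_k\rho^{|k|}|\eta_{n+k}|$. Jensen's inequality then gives a uniform exponential moment.

Under $\mu_N$, extend $x$ by $x_n=\lfloor A^{-n}c\rfloor$ for $|n|>N$. Then $\mathbb E|\eta_n|\le C$ for $|n|<N-r$ by Lemma 6, and trivially for $|n|>N+1$.

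The configuration equal to $\lfloor A^{-n}c\rfloor$ on the free sites shows that the partition function satisfies $Z_N\ge e^{-C(N+\delta_N)}$. Thus
$$\mathbb E\exp\Big(\frac\alpha2\sum_{-N\le n<N}|\eta_n|\Big)\le Z_N^{-1}\Big(\sum_we^{\alpha|w|/2-V(w)}\Big)^{2N}\le e^{C(N+\delta_N)}.$$
By Jensen's inequality, $\mathbb E|\eta_n|\le C(N+\delta_N)$ for $-N\le n<N$. The same bound is immediate for $n=N$ and $n=-N-1$. By (2.3), $x_n-A^{-n}c=(G\eta)_n$. So for $|n|<N$,
$$\mathbb E_{\mu_N}|x_n-A^{-n}c|\le C+C\rho^{N-|n|}(N+\delta_N).$$
If $\delta_N=o(\rho^{-N})$, the last term tends to zero for each fixed $n$. The sequence is tight, and every limit point equals $\mu^c$ by (a). ∎

## 4. Proof of Theorem 2

For $p\le1$, the potential is Lipschitz on $\mathbb Z^2$ and Theorem 1 applies. Let $p>1$ and $\phi(t)=\beta|t|^p$. We use the elementary estimate
$$r(t,s):=\phi(t+s)-\phi(t)-\phi'(t)s\ \asymp\ s^2(|t|+|s|)^{p-2}\qquad(s\ne0).\tag{4.1}$$
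To check it, use homogeneity to assume $|t|+|s|=1$. The ratio of the two sides is continuous and positive for $s\ne0$, and has a positive limit as $s\to0$.

Put $R(w,s)=r(w^1,s^1)+r(w^2,s^2)\ge0$, and define
$$g_n=\nabla V(\eta_n),\qquad f_n=g_n-A^{\mathsf T}g_{n-1}.$$
Summation by parts gives
$$\Delta_h=\sum_nf_n\cdot h_n+\sum_nR(\eta_n,(Dh)_n).\tag{4.2}$$

In Steps 1–4 we assume $1<p\le2$. Then (4.1) gives
$$r(t,s)\le C|s|^p\ \text{ for all }s,\qquad r(t,s)\le\frac{Cs^2}{(1+|\phi'(t)|)^{2\kappa}}\ \text{ for }|s|\ge1.\tag{4.3}$$
The threshold enters through the equivalence
$$\kappa<1\iff p>4/3.$$

### Step 1. Every extremal state has a parameter $\theta$

Let $h$ equal $\pm\mathbf e_i$ at site $n$ and zero elsewhere, where $\mathbf e_i$ is a standard basis vector. By (2.2), (4.2) and (4.3), $\mathbb Ee^{\mp f_n^i}\le C$. So every moment of $f_n$ is bounded, uniformly in $n$ and in the Gibbs state. In particular $f\in\mathcal L$ almost surely.

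The map $g\mapsto f$ is the operator $D$ with $A$ replaced by $A^{\mathsf T}$ and the index reversed. By (2.3), there is a random vector $\Theta$ such that
$$g_n=(A^{\mathsf T})^n\Theta+\zeta_n,\qquad|\zeta_n|\le C\sum_k\lambda^{-|k|}|f_{n+k}|.\tag{4.4}$$
Like $q$, the vector $\Theta$ is tail measurable. Every moment of $\zeta_n$ is uniformly bounded, so $\zeta\in\mathcal L$ almost surely.

Define the tail events $Y_\theta=\{(g_n-\theta_n)_n\in\mathcal L\}$. They are pairwise disjoint, because a nonzero orbit of $A^{\mathsf T}$ grows like $\lambda^{|n|}$ in at least one direction and so is not in $\mathcal L$. Thus every extremal state is carried by exactly one $Y_\theta$. In any Gibbs state carried by $Y_\theta$ we have $\Theta=\theta$ almost surely.

Fix $\theta$ and a Gibbs state $\mu$ carried by $Y_\theta$. From now on constants may depend on $\theta$, but not on $\mu$. Put
$$\sigma_n=(1+|\theta_n|)^\kappa,\qquad W_n=(1+|\zeta_n|)^{2\kappa}.$$
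Every moment of $W_n$ is uniformly bounded. Since $\|A^k\|\le C\lambda^{|k|}$,
$$C^{-1}\lambda^{-\kappa|k|}\le\sigma_{n+k}/\sigma_n\le C\lambda^{\kappa|k|}.\tag{4.5}$$

Neither eigenline of $A^{\mathsf T}$ is a coordinate axis, since a triangular unimodular matrix has eigenvalues $\pm1$. In each direction of $n$, either $\theta_n\to0$ or its direction approaches an eigenline. Hence
$$1+|\theta_n^i|\asymp1+|\theta_n|\qquad(i=1,2).\tag{4.6}$$
Combining (4.3), (4.6) and the inequality $1+|\theta_n^i|\le(1+|g_n^i|)(1+|\zeta_n|)$ gives
$$R(\eta_n,s)\le C\,W_n\,|s|^2/\sigma_n^2\qquad(s\in\mathbb Z^2).\tag{4.7}$$

### Step 2. If $p\le4/3$, then $\theta=0$

We adapt Pfister's form of the Mermin–Wagner argument [P]. Suppose $\kappa\ge1$ and $\theta\ne0$. There is a sign $\varepsilon\in\{\pm1\}$ such that
$$\sigma_n\ge C^{-1}\lambda^{|n|}\quad\text{whenever }\varepsilon n\ge0.$$
For $k\ge0$ let $a_k=A^{-\varepsilon k}\mathbf e_1$. These integer vectors are distinct. Choose an integer $N\ge\lambda^{2k}$ and put
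$$h_n=\big\lfloor\chi(\varepsilon n)A^{-n}a_k\big\rfloor,\qquad\chi(j)=\begin{cases}0,&j<-k,\\1,&-k\le j\le N,\\ \max(2-j/N,0),&j>N.\end{cases}$$
Then $h$ is finitely supported and $h_0=a_k$.

The sequence $Dh$ vanishes except at the sharp cutoff and on the ramp. At the sharp cutoff it has a single nonzero term, of size at most $C$, because $h_{-\varepsilon k}=\mathbf e_1$. On each of the $N$ bonds of the ramp we have $\varepsilon n\ge N$ and
$$|(Dh)_n|\le C(1+\lambda^{|n|+k}/N)\le C\lambda^{|n|+k}/N.$$
Let $Q=\Delta_h+\Delta_{-h}$. The linear terms in (4.2) cancel, so $Q\ge0$. By (4.7),
$$\mathbb EQ\le C\sum_n|(Dh)_n|^2/\sigma_n^2\le C+C\lambda^{2k}/N\le C_0,$$
where $C_0$ does not depend on $k$.

Write $P(z)=\mu(x_0=z)$ and fix $z$ with $P(z)>0$. By (2.1), the Cauchy–Schwarz inequality and Jensen's inequality,
$$\sqrt{P(z+a_k)P(z-a_k)}\ \ge\ \mathbb E\big[\mathbf 1_{x_0=z}\,e^{-Q/2}\big]\ \ge\ P(z)\,e^{-C_0/(2P(z))}.$$
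The left side tends to zero as $k\to\infty$, because $P$ is summable. This contradiction shows that $\theta=0$.

### Step 3. The size of the fluctuations

Assume now that $\kappa<1$ or $\theta=0$. By (4.5), or because $\sigma_n=1$ when $\theta=0$,
$$\sum_k\lambda^{-|k|}\sigma_{n+k}\le C\sigma_n,\qquad\sum_k\lambda^{-|k|}\sigma_{n+k}^{-1}\le C\sigma_n^{-1}.\tag{4.8}$$
Let $h$ equal $\lceil\sigma_n\rceil\mathbf e_i$ at site $n$ and zero elsewhere. By (4.2), (4.5) and (4.7),
$$\sigma_n|f_n^i|\le\max(0,-\Delta_h,-\Delta_{-h})+C(W_n+W_{n-1}).$$
By (2.2), the maximum exceeds $t>0$ with probability at most $2e^{-t}$. Hence $\|f_n\|_{L^2}\le C/\sigma_n$. By (4.4) and (4.8), it follows that $\|\zeta_n\|_{L^2}\le C/\sigma_n$.

The inverse of $\phi'$ is a constant multiple of $\operatorname{sgn}(t)|t|^{1+2\kappa}$. With $m_n$ as in (1.1), the mean value theorem gives
$$|\eta_n-m_n|\le C|\zeta_n|(1+|\theta_n|+|\zeta_n|)^{2\kappa}\le C|\zeta_n|\,\sigma_n^2\,W_n.$$
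By the Cauchy–Schwarz inequality,
$$\mathbb E|\eta_n-m_n|\le C\sigma_n.\tag{4.9}$$

### Step 4. Classification

Still assuming $\kappa<1$ or $\theta=0$, we check the hypotheses of Proposition 5 for this $m$ and $\sigma$.

*(H2).* Since $p\le2$, we have $|\nabla V(w)-\nabla V(w')|\le C(1+|w-w'|)$. So $X\subset Y_\theta$, and (4.9) gives (H2). Conversely, by (4.8) and (4.9), every Gibbs state carried by $Y_\theta$ is carried by $X$.

*(H3).* Put $y=x-\xi^{\theta,c}$ and $y'=x'-\xi^{\theta,c}$. Expand the four terms of $J_n$ around $m_n$. The constant and linear terms cancel, and $R\ge0$. Therefore
$$J_n\le R(m_n,y_n-Ay'_{n+1})+R(m_n,y_n'-Ay_{n+1}).$$
By (4.3) and (4.6), $R(m_n,s)\le C(1+|s|^2/\sigma_n^2)$ for all real $s$. Together with (4.5), this gives (H3).

*(H1).* The $i$th marginal of $\pi_n$ has weights proportional to $e^{-r(t,j-t)}$, $j\in\mathbb Z$, where $t=m_n^i$. Put $\tau=(1+|t|)^{1-p/2}$. Then $1\le\tau\le1+|t|$ and $\tau\le C\sigma_n$.

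By (4.1), $r(t,\pm\tau)\ge c_0$ for a constant $c_0>0$. The function $r(t,\cdot)$ is convex and vanishes at $0$. So its slope has absolute value at least $c_0/\tau$ outside $[-\tau,\tau]$. Moving away from $[t-\tau,t+\tau]$, consecutive weights therefore have ratio at most $e^{-c_0/\tau}$. Comparison with a geometric law on each side shows that the mean of $|j-t|$ is at most $C\tau$. This proves (H1).

Proposition 5 shows that the extremal states carried by $Y_\theta$ are in bijection with $c\in\mathbb R^2$, with the stated characterization. By Steps 1 and 2, this accounts for all extremal states. Parts (a) and (b) follow.

### Step 5. The case $p>2$

Now (4.1) gives $r(t,\pm1)\ge c_0$ for all $t$. The proof of (H1) therefore works with $\tau=\sigma_n=1$.

The Gibbs state $\nu_1$ from the proof of Proposition 5 needs only (H1), and it is absolutely continuous with respect to $M$. By (H1), the tail event
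$$\Big\{\sum_n|\eta_n-m_n|/(1+n^2)<\infty\Big\}$$
holds $M$-almost everywhere. It therefore carries $\nu_1$, and hence some extremal component of $\nu_1$. This proves (c). ∎

## 5. Proof of Theorem 3

### 5.1 A root of unity excludes Gibbs states

If an eigenvalue is a root of unity, then $A^ka=a$ for some $k\ge1$ and some $a\in\mathbb Z^d\setminus\{0\}$. The orbit $A^{-n}a$ is bounded. For $h_n=-A^{-n}a\,\mathbf 1_{|n|\le N}$, the sequence $Dh$ has only two nonzero terms, so $|\Delta_h|\le C$ uniformly in $N$.

By (2.1), any Gibbs state satisfies $(U_a)_*\mu\le e^C\mu$ on cylinder events, and hence on all events. If $\mu$ is extremal, so is $(U_a)_*\mu$. The two states are not singular, so they are equal. This is impossible for a probability measure. Thus there is no extremal state, and therefore no Gibbs state.

### 5.2 An arithmetic Peierls bound

Assume from now on that no eigenvalue of $A$ is a root of unity. We need two estimates.

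The first uses a standard consequence of Baker's theorem [B, Theorem 3.1]: *if $\omega$ is algebraic, $|\omega|=1$, and $\omega$ is not a root of unity, then $|\omega^\ell-1|\ge\ell^{-C}$ for all $\ell\ge2$.* It implies
$$\|(I-A^\ell)^{-1}A^j\|\le\ell^{C}\qquad(\ell\ge2,\ 0\le j<\ell).\tag{5.1}$$
Indeed, this operator is uniformly bounded on the range of $P_s$. On the range of $P_u$ it equals $-(I-A^{-\ell})^{-1}A^{j-\ell}$, which is also uniformly bounded. On the remaining spectral subspace, the powers of $A$ grow polynomially and $|\det(I-A^\ell)|\ge\ell^{-C}$. Cramer's rule then gives (5.1).

The second estimate is a form of Katznelson's lemma [Ka]:
$$\text{if }a\in\mathbb Z^d\setminus\{0\}\text{ and }|A^ja|\le K\text{ for all }|j|\le k,\text{ then }k\le C\log(2K).\tag{5.2}$$
To prove it, put $\Pi=P_s+P_u$. The lattice $\ker \Pi\cap\mathbb Z^d$ is zero. Otherwise $A$ would act on it by an integer matrix with all eigenvalues on the unit circle, and these would be roots of unity by Kronecker's theorem.

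The entries of $\Pi$ are algebraic. So some coordinate of $\Pi a$, multiplied by a fixed denominator, is a nonzero algebraic integer in a fixed number field. Its conjugates are $O(|a|)$, and their product has modulus at least one. Hence $|\Pi a|\ge C^{-1}K^{-C}$. On the other hand,
$$|\Pi a|\le|A^kP_sA^{-k}a|+|A^{-k}P_uA^ka|\le C\rho^kK.$$
Comparing the two bounds proves (5.2).

Put $S(t)=\sum_{w\in\mathbb Z^d}e^{-t|w|}$. For every $t>0$,
$$\#\Big\{(w_1,\dots,w_b)\in(\mathbb Z^d)^b:\sum_i|w_i|\le s\Big\}\le e^{ts}S(t)^b.\tag{5.3}$$

**Lemma 7.** *There is $\delta>0$ such that every finitely supported $y\in\Omega$ satisfies*
$$\mathcal E(y):=\sum_n|(Dy)_n|\ \ge\ \delta\,\#\{n:y_n\ne0\}.$$

*Proof.* View $y$ as a closed walk in $\mathbb Z^d$, where a step $z\to z'$ costs $|z-Az'|$. Its steps can be partitioned into simple cycles. It suffices to show that each simple cycle of length $\ell$, other than the loop at $0$, costs at least $\delta\ell$.

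Extend such a cycle periodically to a sequence $(z_n)$, and put $u=Dz$. Then
$$z_n=\sum_{j=0}^{\ell-1}(I-A^\ell)^{-1}A^ju_{n+j}.\tag{5.4}$$
In particular $u\ne0$, so the cost is at least $1$.

Suppose the cost is less than $\delta\ell$, where $\delta\le1/4$. Then $\ell>4$. In what follows, the constants do not depend on $\delta$. By (5.1) and (5.4), $|z_n|\le\ell^C$ for all $n$.

Take $k=\lceil C_1\log\ell\rceil$ and consider the $\ell$ words
$$(u_{n-k},\dots,u_{n+k-1}),\qquad 0\le n<\ell.$$
Suppose the words at $n\ne n'$ agree. Then $a=z_n-z_{n'}$ is nonzero, since the cycle is simple, and $A^{-j}a=z_{n+j}-z_{n'+j}$ for $|j|\le k$. This contradicts (5.2) if $C_1=C_1(A)$ is large enough. So the words are distinct.

Their average total norm is less than $2k\delta$. At least $\ell/2$ of them therefore have total norm at most $4k\delta$. Apply (5.3) with $t=\delta^{-1/2}$:
$$\ell/2\le\exp\Big(k\big[4\sqrt\delta+2\log S(\delta^{-1/2})\big]\Big).$$
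The bracket tends to zero as $\delta\to0$, and $k\le(C_1+1)\log\ell$. For small $\delta=\delta(A)$, the right side is at most $\sqrt\ell$. This contradicts $\ell>4$. ∎

### 5.3 Existence at low temperature

Let $\mu_N$ be the Gibbs distribution on $(-N,N)$ with all other spins equal to zero. Fix $n$. If $x_n\ne0$, let $y$ agree with $x$ on the maximal interval of nonzero spins containing $n$, and vanish elsewhere. Call $y$ the excursion at $n$.

The sequences $Dy$ and $D(x-y)$ have disjoint supports, so $\Delta_{-y}(x)=-\beta\mathcal E(y)$. By (2.2), a given $y$ is the excursion at $n$ with probability at most $e^{-\beta\mathcal E(y)}$.

If $\mathcal E(y)=s$, Lemma 7 shows that $Dy$ is supported within distance $s/\delta$ of $n$. Also $Dy$ determines $y$. By (5.3), the number of excursions at $n$ with energy $s\ge1$ is at most
$$e^sS(1)^{2s/\delta+1}\le e^{\beta_0s}$$
for some $\beta_0=\beta_0(A)$.

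For $\beta>\beta_0$, the sum of $e^{-\beta\mathcal E(y)}$ over all excursions at $n$ converges. So the laws of $x_n$ under $\mu_N$ are tight, and a subsequence of $\mu_N$ converges to a Gibbs state. The action of $\mathbb Z^d$ is free, as noted in Section 1. ∎

## 6. Real spins

The same method settles the continuous model of [L, §7].

**Theorem 8.** *Let the spins take values in $\mathbb R^d$, with Lebesgue reference measure. Let $A\in GL(d,\mathbb R)$, and let $V:\mathbb R^d\to\mathbb R$ be Lipschitz with $V(w)/\log|w|\to\infty$. Gibbs states exist if and only if $A$ is hyperbolic. In that case the extremal states are exactly the laws of*
$$x_n=A^{-n}c+(Gu)_n,\qquad c\in\mathbb R^d,\tag{6.1}$$
*where the $u_n$ are independent with density proportional to $e^{-V}$.*

*Proof.* By translation invariance and uniqueness of Lebesgue measure, (2.1) with real $h$ characterizes Gibbs states. Lemma 4 remains valid, because exchanging spins preserves Lebesgue measure.

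If $A$ is not hyperbolic, some real $a\ne0$ has a bounded orbit. The argument of §5.1 then excludes Gibbs states.

Let $A$ be hyperbolic. The proof of Lemma 6 applies to the event $\{\lfloor\eta_n\rfloor=w\}$, at the cost of a bounded additional term in $\Delta_{-h}$. So $\mathbb E|\eta_n|\le C$ in every Gibbs state. Apply the uniqueness part of Proposition 5 with $m=0$ and $\sigma_n=1$. It shows that each extremal state is carried by some $X_c$, and that each $X_c$ carries at most one Gibbs state, which is then extremal.

The law of (6.1) is carried by $X_c$, and $Dx=u$. By (2.3), adding a finitely supported $h$ to $x$ is the same as adding $Dh$ to $u$. So this law satisfies (2.1) and is a Gibbs state. ∎

**What remains open.** Theorem 2(c) constructs additional states for $p>2$ but does not classify them. For non-hyperbolic matrices with no root of unity as an eigenvalue, Theorem 3 does not decide whether Gibbs states persist at high temperature.
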